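\documentclass[12pt,a4paper]{amsart}
\usepackage[top=30mm, bottom=30mm, left=28mm, right=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sh}[1]{^{\langle #1\rangle}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

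\title[A short proof of the refined saturation theorem]{A short proof of the refined saturation theorem for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{saturation theorem, integral polynomials, pro-nilfactor}
\subjclass[2020]{Primary 37B05}

\begin{abstract}
Ye and Yu proved that, in a minimal system, the closure of the orbit of a generic point along $d$ distinct non-constant integral polynomials vanishing at $0$ contains the $d$-th power of its fibre over the maximal $k$-step pro-nilfactor, with $k$ depending only on the polynomials. Their argument rests on a chain of earlier saturation theorems and on characteristic factors for multiple ergodic averages.

We give a direct proof that uses neither. It shows that every positive integer $k\ge (d^3-d)/2$ works, whatever the degrees of the polynomials.
\end{abstract}

\maketitle

\section{Introduction}

This section recalls the history of the theorem and describes the new proof.

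\subsection{The motivation}

Host and Kra \cite{HK05} and Ziegler \cite{Zie} showed that multiple ergodic averages are controlled by pro-nilfactors. The topological form of this question goes back to Glasner \cite{G94}. Let $(X,T)$ be a minimal system, and let $C=\{p_1,\ldots,p_d\}$ consist of distinct non-constant integral polynomials vanishing at $0$. For $x\in X$ put
$$L_x^C=\overline{\{(T^{p_1(n)}x,\ldots,T^{p_d(n)}x):n\in\Z\}}\subset X^d .$$
A factor $\phi:X\to Y$ is a \emph{topological characteristic factor} (TCF) \emph{of order $d$ for $C$} if $(\phi^{(d)})^{-1}\phi^{(d)}(L_x^C)=L_x^C$ for all $x$ in a dense $G_\delta$ set. Here $\phi^{(d)}=\phi\times\cdots\times\phi$. We write $\pi_k:X\to X_k$ for the maximal $k$-step pro-nilfactor and $\pi:X\to X_\infty$ for the maximal $\infty$-step pro-nilfactor.

\medskip
Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} proved that $(\pi^{-1}\pi(x))^d\subset L_x^C$ for generic $x$ when the polynomials are linear. Starting from this, Qiu \cite{Qiu} treated general polynomials by an intricate induction, and Huang, Shao and Ye \cite{HSY} obtained the same inclusion for every $C$. Ye and Yu then replaced $X_\infty$ by a factor of finite step.

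\medskip
\noindent{\bf Theorem YY} (\cite[Theorem A]{YY}){\bf :}
{\it For each $C$ as above there is $k\in\N$ such that, in every minimal system, $(\pi_k^{-1}\pi_k(x))^d\subset L_x^C$ for all $x$ in a dense $G_\delta$ set. If $\pi_k$ is open, then $X_k$ is a TCF of order $d$ for $C$.}

\medskip
The proof in \cite{YY} takes the outcome of \cite{GHSWY,Qiu,HSY} as its starting point. It passes from $X_\infty$ to $X_k$ by means of the Host--Kra factors, Leibman's seminorm estimate \cite{L05}, the polynomial Szemer\'edi theorem, and a result on supports of disintegrations. The later refinements for return-time sets in \cite{GKLMRR} and \cite{Kou} also depend on Qiu's theorem, and \cite{Kou} extends the ergodic argument of \cite{YY}.

\subsection{Main results}

We prove Theorem YY without any of the results just listed, in the following slightly stronger form.

\medskip
\noindent{\bf Theorem A:}
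{\it Let $d,k\in\N$ with $k\ge (d^3-d)/2$, and let $(X,T)$ be a minimal system. There is a dense $G_\delta$ set $\Omega\subset X$ such that
$$(\pi_k^{-1}\pi_k(x))^d\subset L_x^C$$
for every $x\in\Omega$ and every set $C$ of $d$ distinct non-constant integral polynomials vanishing at $0$. If $\pi_k$ is open, then $X_k$ is a TCF of order $d$ for every such $C$.}

\medskip
Besides the basic theory of pro-nilfactors, we quote four classical results: the Hales--Jewett theorem, the polynomial van der Waerden theorem, Glasner's theorem that the space of arithmetic progressions is minimal, and Leibman's theorem that polynomial orbit closures in nilmanifolds are finite unions of subnilmanifolds. The argument has three parts.

\begin{enumerate}
\item For linear polynomials, saturation over $X_\infty$ follows in one paragraph from the Hales--Jewett theorem and the identity $m+cn=c(n+m/c)$.
\item General polynomials are reduced to linear ones by an induction that changes one open set at a time and leaves the others arbitrary. A maximality argument makes it unnecessary to follow the orbit in $X_\infty$, or to make $\pi$ open by almost one to one modifications.
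\item On a nilsystem, the bound on $k$ comes from one commutator and one Wronskian.
\end{enumerate}

Several of the ideas have earlier sources. Recurrence properties of the return times of regionally proximal pairs were studied in \cite{HSY16} and used in \cite{GHSWY}. The induction is Bergelson's PET \cite{B87}, with a distinguished polynomial as in \cite{L05}. Its use for saturation, together with coverings by translates of an open set, is due to Qiu \cite{Qiu}. The maximality argument is adapted from \cite[Lemma 2.1]{GKLMRR}, where it serves a different purpose. Part (3) is close to Leibman's study \cite{L10} of the orbit of the diagonal, and tangent vectors of interpolated polynomial orbits also appear in \cite{OQY}. We make no claim of priority for the bound in the case of nilsystems.

\subsection{Organization of the paper}

Section 2 states the results we quote. Theorem A is proved in Section 3. Section 4 records a consequence for regional proximality along polynomials, and a question.

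\section{Preliminary}

Here we fix the notation and collect the background results.

\subsection{Systems and factor maps}

A \emph{system} $(X,T)$ is a compact metric space with a homeomorphism. The letter $T$ denotes the transformation of every system. We use three elementary facts about a minimal system $(X,T)$.
\begin{itemize}
\item Finitely many translates of any non-empty open set cover $X$.
\item For $s\ne0$, the space $X$ is a finite disjoint union of $T^s$-minimal sets. These are clopen, so the $T^s$-orbit closure of a point contains the connected component of that point.
\item A factor map $\phi:X\to Y$ is semi-open. Hence $\Int\phi(U)$ is dense in $\phi(U)$ for each open $U\subset X$.
\end{itemize}

\subsection{Recurrence}

An \emph{integral polynomial} is one that takes integer values on the integers.

\begin{thm}[Bergelson--Leibman {\cite{BL96}}]\label{vdw}
Let $(X,T)$ be minimal, let $U\subset X$ be non-empty and open, and let $q_1,\ldots,q_l$ be integral polynomials vanishing at $0$. Then $U\cap\bigcap_iT^{-q_i(n)}U\ne\emptyset$ for infinitely many $n\in\Z$.
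\end{thm}

For $M\in\N$, let $N_M$ be the closure in $X^{2M+1}$ of the set of progressions $(T^{cn}x)_{|c|\le M}$, where $x\in X$ and $n\in\Z$. It is invariant under the commuting maps $\sigma=(T)_{|c|\le M}$ and $\tau=(T^c)_{|c|\le M}$.

\begin{thm}[Glasner {\cite{G94}, \cite[Proposition 1.55]{G03}}]\label{glasner}
If $(X,T)$ is minimal, then $N_M$ is minimal under $\langle\sigma,\tau\rangle$. Consequently the $\tau$-minimal points are dense in $N_M$.
\end{thm}

The theorem is usually stated with the exponents $1,\ldots,2M+1$, which give the same space and the same group.

A set $B\subset\Z$ is an \emph{$\mathrm{IP}_0$ set} if for each $r$ there are integers $m_1,\ldots,m_r$ such that $\sum_{j\in\alpha}m_j\in B$ for every non-empty $\alpha\subset\{1,\ldots,r\}$. A set $A\subset\Z$ is \emph{syndetic} if finitely many of its translates cover $\Z$. The next lemma is a standard consequence of the Hales--Jewett theorem \cite{HJ}.

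\begin{lem}\label{hj}
Let $A$ be syndetic, let $B$ be an $\mathrm{IP}_0$ set, and let $Q\subset\Q$ be a finite set containing $0$. Then there are $m\in B$ and $n\in\Z$ with $n+cm\in A$ for all $c\in Q$.
\end{lem}

\begin{proof}
Choose $b\in\N$ with $Q\subset b^{-1}\Z$, and cover $b^{-1}\Z$ by finitely many translates of $A$. Take $m_1,\ldots,m_r$ as above, with $r$ large. Colour each word $(c_1,\ldots,c_r)\in Q^r$ by a translate containing $\sum_j c_jm_j$. By the Hales--Jewett theorem there is a monochromatic combinatorial line. Let $\alpha\neq\emptyset$ be its set of variable positions, and put $m=\sum_{j\in\alpha}m_j$. Then there are $u,v$ with $u+cm\in A+v$ for all $c\in Q$. Take $n=u-v$, which is an integer because $0\in Q$.
\end{proof}

\subsection{Nilsystems}

A \emph{nilsystem} is a space $Z=G/\Gamma$ with a translation $Tz=az$, where $G$ is a nilpotent Lie group, $\Gamma$ is a discrete cocompact subgroup and $a\in G$. Let $G^0$ be the identity component of $G$, and put $G_1=G$ and $G_{j+1}=[G,G_j]$. The connected components of $Z$ are the $G^0$-orbits. The space $G/G_{k+1}\Gamma$ of $G_{k+1}$-orbits is a $k$-step nilsystem and a factor of $Z$. See \cite{HK18} for these facts.

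If $Z$ is minimal, the open subgroup $\langle G^0,a\rangle$ acts transitively on it. We therefore always assume that $G=\langle G^0,a\rangle$.

\begin{thm}[Leibman {\cite[Theorem B]{L05b}}]\label{leibman}
Let $z\in G/\Gamma$ and $g(m,n)=a_1^{q_1(m,n)}\cdots a_l^{q_l(m,n)}$, where $a_j\in G$ and the $q_j$ are integral polynomials vanishing at $(0,0)$. There are a subgroup $\Lambda\subset\Z^2$ of finite index and a closed connected subgroup $H\subset G$ such that $\overline{g(\Lambda)z}=Hz$.
\end{thm}

\subsection{Pro-nilfactors}

A $k$-step pro-nilsystem is an inverse limit of $k$-step nilsystems. A minimal system $X$ has a maximal factor $X_k$ of this kind, and $X_\infty$ is the inverse limit of the $X_k$. By \cite{HKM,SY}, $X_k$ is the quotient of $X$ by the regionally proximal relation of order $k$. We need only the following two facts.

\begin{thm}\label{pronil}
Let $(X,T)$ be minimal.
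\begin{enumerate}
\item $X_\infty$ is an inverse limit of minimal nilsystems \cite[Theorem 3.6]{DDMSY}.
\item If $\pi(x)=\pi(y)$ and $U$ is a neighbourhood of $y$, then $\{m\in\Z:T^mx\in U\}$ is an $\mathrm{IP}_0$ set \cite{SY}, \cite[Proposition 8.1.5]{HSY16}.
\end{enumerate}
\end{thm}

\section{The proof of Theorem A}

We first show that multiple intersections can be lifted from $X_\infty$ to $X$, and then produce such intersections in nilsystems. The system $(X,T)$ is minimal throughout.

\subsection{Preparation}

For an open set $U\subset X$ put
$$\wt U=\Int\big(\pi^{-1}\pi(U)\big).$$
This is an open set containing $U$, and the operation $U\mapsto\wt U$ commutes with $T$. The letters $\cP$ and $\cQ$ denote finite sets of integral polynomials vanishing at $0$. The zero polynomial is allowed.

\begin{defn}
A family $(U_q)_{q\in\cP}$ of open sets is \emph{linked} if $\bigcap_{q\in\cP}T^{-q(n)}U_q\ne\emptyset$ for some $n\in\Z$. A polynomial $p\in\cP$ is \emph{free in $\cP$} if every family that becomes linked when $U_p$ is replaced by $\wt U_p$ is itself linked.
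\end{defn}

Neither notion changes if the same integral polynomial vanishing at $0$ is added to all members of $\cP$. For $h\in\Z$ write
$$q\sh{h}(n)=q(n+h)-q(h).$$
Then $q\sh0=q$ and $(q\sh h)\sh{h'}=q\sh{h+h'}$, and $q\sh h$ has the same leading term as $q$. If $\deg q\ge2$, the map $h\mapsto q\sh h$ is injective, as the next coefficient shows.

\subsection{The linear case}

\begin{lem}\label{linear}
If all members of $\cP$ have degree at most $1$, then each of them is free in $\cP$.
\end{lem}

\begin{proof}
We may assume that the polynomial in question is $0$. The others have the form $cn$ with $0<|c|\le M$, and we write $U_c$ for the corresponding sets. Suppose that
$$V=\wt U_0\cap\bigcap_{c\neq0}T^{-cn_0}U_c\ne\emptyset .$$
By Theorem \ref{glasner} there is a $\tau$-minimal point $\xi=(\xi_c)\in N_M\cap V^{2M+1}$. The set $A=\{n:\tau^n\xi\in V^{2M+1}\}$ is syndetic. Since $\xi_0\in\wt U_0$, the set $B=\{m:T^m\xi_0\in U_0\}$ is an $\mathrm{IP}_0$ set by Theorem \ref{pronil}(2). Lemma \ref{hj} gives $m\in B$ and $n\in\Z$ with $n+m/c\in A$ for $0<|c|\le M$. The point $\eta=\sigma^m\tau^n\xi\in N_M$ then satisfies
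$$\eta_0=T^m\xi_0\in U_0,\qquad \eta_c=T^{c(n+m/c)}\xi_c\in V\quad(c\ne0).$$
These are open conditions, so some progression $(T^{cn_1}x)_c$ satisfies them too. Hence $x\in U_0\cap\bigcap_{c\ne0}T^{-c(n_0+n_1)}U_c$.
\end{proof}

\subsection{The polynomial case}

For a finite set $S\subset\Z$ put
$$\cP^S=\{q\sh h:q\in\cP\setminus\{0\},\ h\in S\}.$$

\begin{lem}\label{step}
Let $0,p\in\cP$ with $\deg p\ge2$. Suppose that $p\sh h$ is free in $\cP^S$ for every finite $S\subset\Z$ and every $h\in S$. Then $p$ is free in $\cP$.
\end{lem}

\begin{proof}
Let $(U_q)_{q\in\cP}$ be open sets. Put $U'_p=\wt U_p$, and $U'_q=U_q$ for $q\ne p$. Define
$$E_n=\bigcap_{q\ne0}T^{-q(n)}U_q,\qquad E'_n=\bigcap_{q\ne0}T^{-q(n)}U'_q,\qquad
O=\bigcup_{n\in\Z}E_n,\qquad O'=\bigcup_{n\in\Z}E'_n ,$$
so that $O\subset O'$. Assuming $U_0\cap O'\ne\emptyset$, we must show that $U_0\cap O\ne\emptyset$.

Choose a finite set $J\subset\Z$ with $X=\bigcup_{j\in J}T^{-j}(U_0\cap O')$. Let $F\subset J$ be maximal such that $W=\bigcap_{j\in F}T^{-j}O'$ is non-empty. It is enough to find a point
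\begin{equation}\label{goal}
x\in\bigcap_{j\in F}T^{-j}O .
\end{equation}
Indeed, $T^jx\in U_0\cap O'$ for some $j\in J$. As $x\in W$, maximality forces $j\in F$, and then $T^jx\in U_0\cap O$.

\smallskip
If an open set $V$ meets $E'_h$, then it meets $E'_{h+n}$ for infinitely many $n$. This is Theorem \ref{vdw} for the set $V\cap E'_h$ and the polynomials $q\sh h$. Now go through the elements $j$ of $F$ in turn. Each time choose $h_j$ such that $T^jW$ meets $E'_{h_j}$, and shrink $W$ to $W\cap T^{-j}E'_{h_j}$. There are infinitely many choices at each stage, whereas $p\sh h\in\cP$ for only finitely many $h$. So we can arrange that
\begin{equation}\label{choice}
\bigcap_{j\in F}T^{-j}E'_{h_j}\ne\emptyset,\qquad p\sh{h_j-h_{j'}}\notin\cP\quad\text{for } j\ne j'.
\end{equation}

Let $S=\{h_j:j\in F\}$, and consider
$$\bigcap_{j\in F}T^{-j}E'_{n+h_j}=\bigcap_{j\in F}\ \bigcap_{q\ne0}T^{-q\sh{h_j}(n)}\big(T^{-j-q(h_j)}U'_q\big).$$
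This set is non-empty for $n=0$. Intersecting those sets in parentheses that carry the same polynomial, we obtain a linked family indexed by $\cP^S$.

An equality $p\sh{h_j}=q\sh{h_{j'}}$ means that $q=p\sh{h_j-h_{j'}}$. By \eqref{choice}, it holds only when $j'=j$ and $q=p$. So the set attached to $p\sh{h_j}$ is exactly $T^{-j-p(h_j)}\wt U_p$. Since each $p\sh{h_j}$ is free in $\cP^S$, we can remove these tildes one after another, and the family stays linked. Thus $\bigcap_{j\in F}T^{-j}E_{n+h_j}\ne\emptyset$ for some $n$, which gives \eqref{goal}.
\end{proof}

\begin{prop}\label{lift}
Every member of every $\cP$ is free in $\cP$. In particular, if $(\wt U_q)_{q\in\cP}$ is linked, then so is $(U_q)_{q\in\cP}$.
\end{prop}

\begin{proof}
After adding a high power of $n$ to all members, we may assume that they are non-zero and have the same degree. It therefore suffices to prove the following claim.

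\smallskip
\noindent{\bf Claim:} {\it If $0\notin\cP$ and $p\in\cP$ has the largest degree in $\cP$, then $p$ is free in $\cP$.}
\smallskip

The \emph{weight} of a finite set of polynomials is the sequence $(w_1,w_2,\ldots)$, where $w_e$ is the number of distinct leading coefficients of its members of degree $e$. Two weights are compared at the largest index where they differ. This is a well-ordering, and we argue by induction on the weight of $\cP$.

Choose $q\in\cP$ of least degree and, subject to this, with $\deg(p-q)$ as large as possible. Put $\cQ=\cP-q$. Then $p-q$ has the largest degree in $\cQ$. This is clear if $\deg q<\deg p$. Otherwise all members of $\cP$ have the same degree, so $\deg(p-q')\le\deg(p-q)$ for all $q'\in\cP$, and we write $q'-q=(p-q)-(p-q')$.

We must show that $p-q$ is free in $\cQ$. If $\deg(p-q)\le1$, this is Lemma \ref{linear}. Suppose that $\deg(p-q)\ge2$. Subtracting $q$ leaves $w_e$ unchanged for $e>\deg q$, and lowers it by one for $e=\deg q$. So $\cQ$ has smaller weight than $\cP$. For non-empty finite $S$, the set $\cQ^S$ has the same weight as $\cQ$ and does not contain $0$, and each $(p-q)\sh h$ with $h\in S$ has the largest degree in it. By induction these polynomials are free in $\cQ^S$. Lemma \ref{step} completes the proof.
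\end{proof}

\subsection{The case of nilsystems}

From now on $p_0=0,p_1,\ldots,p_d$ are distinct integral polynomials vanishing at $0$, and $k\in\N$ satisfies $k\ge(d^3-d)/2$. A family $(U_i)_{0\le i\le d}$ is regarded as indexed by these polynomials.

\begin{prop}\label{nil}
Let $Z=G/\Gamma$ be a minimal nilsystem. If the open sets $W_0,\ldots,W_d\subset Z$ all meet one orbit $G_{k+1}z$, then they are linked.
\end{prop}

\begin{proof}
Let $\fg$ be the Lie algebra of $G$. Since $\Ad(a)$ is unipotent, $\Ad(a)=e^D$ for a nilpotent derivation $D$ of $\fg$. Put $Z^0=G^0z$ and $\mathbf z=(z,\ldots,z)\in Z^{d+1}$. Theorem \ref{leibman}, applied in $G^{d+1}$, gives a subgroup $\Lambda\subset\Z^2$ of finite index and a closed connected subgroup $H\subset G^{d+1}$ with
$$Y:=\overline{\{(T^{m+p_i(n)}z)_{0\le i\le d}:(m,n)\in\Lambda\}}=H\mathbf z .$$
We shall show that $(G_{k+1})^{d+1}\subset H$. Then $Y$ meets $W_0\times\cdots\times W_d$, which proves the proposition. Let $\fh\subset\fg^{d+1}$ be the Lie algebra of $H$, and let $\fn$ be the largest subspace of $\fg$ with $\fn^{d+1}\subset\fh$.

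\medskip
\noindent{\bf Step 1: tangent vectors.}
Choose $r\in\N$ with $r\Z^2\subset\Lambda$. The $T^r$-orbit closure of $z$ contains $Z^0$, so
\begin{equation}\label{graphs}
(T^{p_i(n)}y)_i\in Y\qquad(y\in Z^0,\ n\in r\Z).
\end{equation}
Take $y=\exp(sw)z$ with $w\in\fg$ and $s\in\R$. Then \eqref{graphs} says that $Y$ contains the curve $s\mapsto\exp(s\xi)\mathbf y$, where $\xi=(e^{p_i(n)D}w)_i$ and $\mathbf y=(T^{p_i(n)}z)_i$. As $Y=H\mathbf y$ and stabilizers are discrete, it follows that $\xi\in\fh$. Since $\xi$ is a polynomial function of $n$, we get
\begin{equation}\label{tangent}
(e^{p_i(t)D}w)_i\in\fh\qquad(w\in\fg,\ t\in\R).
\end{equation}
For $t=0$ this shows that $\fh$ contains the diagonal of $\fg^{d+1}$. Hence $\fn$ is an ideal of $\fg$.

\medskip
\noindent{\bf Step 2: $\fn$ contains every bracket $[w_1,[w_2,\ldots,[w_{d-1},w_d]\ldots]]$.}
Fix $i\ne j$, and let $H'$ and $Y'$ be the projections of $H$ and $Y$ to the coordinates $i,j$. The group $H'\subset G^0\times G^0$ contains the diagonal, so $H'=\{(u,lu):u\in G^0,\ l\in L\}$ for a subgroup $L\subset G^0$. Thus
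$$Y'=\{(y,ly):y\in Z^0,\ l\in L\}$$
is a closed equivalence relation on $Z^0$.

Choose $n\in r\Z$ with $s=p_j(n)-p_i(n)\ne0$. By \eqref{graphs}, both $T^{p_i(n)}$ and $T^{p_j(n)}$ preserve the component $Z^0$, and $(y,T^sy)\in Y'$ for all $y\in Z^0$. Each equivalence class is therefore closed and $T^s$-invariant, so it is all of $Z^0$. Hence $H'$ is transitive on $Z^0\times Z^0$. Comparing dimensions, we see that $\fh$ projects onto $\fg\times\fg$ in any two coordinates.

Now fix $i$, and list the other indices as $j_1,\ldots,j_d$. For each $l$, choose $\xi_l\in\fh$ whose $i$-th coordinate is $w_l$ and whose $j_l$-th coordinate is $0$. The iterated bracket of $\xi_1,\ldots,\xi_d$ has the required bracket in coordinate $i$ and $0$ elsewhere. As $i$ is arbitrary, that bracket lies in $\fn$.

\medskip
\noindent{\bf Step 3: $\fn$ contains $D^K\fg$, where $K=d(d+1)/2$.}
Fix $t\in\R$ at which the derivatives $p_0'(t),\ldots,p_d'(t)$ are distinct. Consider the Wronskian matrix $R(\lambda)$ over $\R[[\lambda]]$ with entries
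$$R_{ij}(\lambda)=\frac{\partial^j}{\partial t^j}e^{p_i(t)\lambda}
=e^{p_i(t)\lambda}\big(p_i'(t)^j\lambda^j+\text{lower powers of }\lambda\big),\qquad 0\le i,j\le d.$$
Differentiating \eqref{tangent} shows that $R(D)\fg^{d+1}\subset\fh$.

The determinant of $R(\lambda)$ is a unit times a polynomial in $\lambda$ of degree $K$, whose leading coefficient is the non-zero Vandermonde determinant of the numbers $p_i'(t)$. So $\det R(\lambda)$ divides $\lambda^K$ in $\R[[\lambda]]$. By Cramer's rule, $R(\lambda)R^*(\lambda)=\lambda^KI$ for some matrix $R^*(\lambda)$ over $\R[[\lambda]]$. Substituting the nilpotent map $D$ for $\lambda$ gives $(D^K\fg)^{d+1}\subset\fh$.

\medskip
\noindent{\bf Step 4: conclusion.}
Define a decreasing sequence of $D$-invariant ideals by $\ff_1=\fg$ and $\ff_{j+1}=[\fg,\ff_j]+D\ff_j$. Put $F_j=\exp\ff_j$. Both $G^0$ and $a$ act trivially on $\ff_j/\ff_{j+1}$, and they generate $G$. Hence the $F_j$ are normal subgroups with $[G,F_j]\subset F_{j+1}$. The group $G/F_2$ is generated by $a$ and the central subgroup $G^0/F_2$, so it is abelian. It follows that $G_j\subset F_j$ for all $j\ge2$.

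By the Leibniz rule, each element of $\ff_{k+1}$ is a sum of iterated brackets of elements $D^{e_1}w_1,\ldots,D^{e_l}w_l$ with
$$(e_1+1)+\cdots+(e_l+1)=k+1>(d-1)K .$$
Either $l\ge d$, or some $e_i\ge K$. The bracket lies in the ideal $\fn$ by Step 2 in the first case, and by Step 3 in the second. So $\ff_{k+1}\subset\fn$, and $(G_{k+1})^{d+1}\subset H$.
\end{proof}

\subsection{Proof of Theorem A}

We first combine the two propositions.

\begin{lem}\label{open}
If $U_0,\ldots,U_d\subset X$ are non-empty open sets with $\pi_k(U_0)\subset\pi_k(U_i)$ for all $i$, then they are linked.
\end{lem}

\begin{proof}
Let $\rho:X_\infty\to X_k$ be the factor map, and put $V_i=\Int\pi(U_i)$. Since $\pi$ and $\rho$ are semi-open, $\Int\rho(V_i)$ is dense in $\pi_k(U_i)$. So each of these open sets meets the non-empty open set $\Int\rho(V_0)$ in a dense subset, and they have a common point. Choose $y_i\in V_i$ with $\rho(y_0)=\cdots=\rho(y_d)$.

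By Theorem \ref{pronil}(1), there are a factor map $\theta$ from $X_\infty$ to a minimal nilsystem $G/\Gamma$ and open sets $W_i\ni\theta(y_i)$ with $\theta^{-1}W_i\subset V_i$. The map from $X$ to the $k$-step nilsystem $G/G_{k+1}\Gamma$ factors through $X_k$. Hence the points $\theta(y_i)$ lie in one $G_{k+1}$-orbit, and the sets $W_i$ are linked by Proposition \ref{nil}. Since $\pi^{-1}\theta^{-1}W_i\subset\wt U_i$, the sets $\wt U_i$ are linked. Now apply Proposition \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix a countable base of $X$. For each $C=\{p_1,\ldots,p_d\}$ and each choice of basic open sets $B_i,U_i$ with $\overline{B_i}\subset U_i$, consider the closed set
$$\bigcap_{i=1}^d\pi_k^{-1}\pi_k(\overline{B_i})\ \setminus\ \bigcup_{n\in\Z}\bigcap_{i=1}^dT^{-p_i(n)}U_i .$$
A non-empty open subset $U_0$ of it would contradict Lemma \ref{open}, so it is nowhere dense. There are countably many such sets. The complement $\Omega$ of their union is a dense $G_\delta$ set.

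Let $x\in\Omega$ and $x_1,\ldots,x_d\in\pi_k^{-1}\pi_k(x)$, and let $U_i$ be a basic neighbourhood of $x_i$. Choose basic sets $B_i\ni x_i$ with $\overline{B_i}\subset U_i$. Then $x\in\pi_k^{-1}\pi_k(\overline{B_i})$ for all $i$. By the definition of $\Omega$, there is $n$ with $T^{p_i(n)}x\in U_i$ for all $i$. Thus $(x_1,\ldots,x_d)\in L_x^C$, which proves the first assertion.

Applying this assertion to $p_1\sh h,\ldots,p_d\sh h$, and then applying the map $T^{p_1(h)}\times\cdots\times T^{p_d(h)}$, we get $(\pi_k^{(d)})^{-1}(E)\subset L_x^C$, where
$$E=\{(\pi_kT^{p_1(h)}x,\ldots,\pi_kT^{p_d(h)}x):h\in\Z\}.$$
We have $\pi_k^{(d)}(L_x^C)=\overline E$. If $\pi_k$ is open, then
$$(\pi_k^{(d)})^{-1}(\overline E)=\overline{(\pi_k^{(d)})^{-1}(E)}\subset L_x^C ,$$
so $X_k$ is a TCF of order $d$ for $C$.
\end{proof}

\subsection{Remarks}

The two special cases noted in \cite{YY} also follow from this proof.

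Suppose that $p_i(n)=c_in$ and $d\ge2$. Then $k=d-1$ works. Indeed, $Y$ is now invariant under $(a^{m+c_in})_i$ for $(m,n)\in\Lambda$. So $\fh$ is invariant under $(e^{(m+c_in)D})_i$, for all real $m,n$ by polynomiality. It is therefore invariant under $((c_i-c_j)D)_{0\le i\le d}$ for each $j$. This map annihilates coordinate $j$ and acts on every other coordinate as a non-zero multiple of $D$. In Step 2, an application of $D$ can thus remove a coordinate just as a bracket does. This gives $\ff_d\subset\fn$.

Suppose that $d=1$. Then Step 2 gives $\fn=\fg$, so $G^0$ can replace $G_{k+1}$ in Proposition \ref{nil}. Since $G/G^0\Gamma$ is finite, $X_k$ can be replaced in Theorem A by the largest factor of $X$ that is an inverse limit of finite systems.

\section{Applications}

We close with the effect of the bound on the main application in \cite{YY}.

\subsection{Regional proximality along polynomials}

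Following \cite{YY}, write $(x,y)\in\RP_C^{[d]}$ if for every $\varepsilon>0$ there are points $x',y'$ within $\varepsilon$ of $x,y$ respectively, and $n\in\Z$, such that $T^{p_i(n)}x'$ and $T^{p_i(n)}y'$ are within $\varepsilon$ of each other for $1\le i\le d$.

\begin{cor}
Let $(X,T)$ be minimal, and suppose that $\RP_C^{[d]}$ is the diagonal. Then $\pi_k$ is almost one to one for $k=2d(d+1)(2d+1)$.
\end{cor}

\begin{proof}
The deduction is that of \cite{YY}. Let $q$ be a power of $n$ whose degree exceeds those of the $p_i$. Apply Theorem A to the $2d+1$ polynomials $q$, $p_i$ and $q+p_i$. If $x\in\Omega$, $\pi_k(y)=\pi_k(x)$ and $V$ is a small neighbourhood of $y$, then for some $n$ all the points $T^{q(n)}x$, $T^{p_i(n)}x$ and $T^{q(n)+p_i(n)}x$ lie in $V$. Taking $x'=x$ and $y'=T^{q(n)}x$ shows that $(x,y)\in\RP_C^{[d]}$. Hence $y=x$.
\end{proof}

Theorem B of \cite{YY} also asserts that such a system has zero entropy. The proof given there does not use saturation, and we do not repeat it.

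\subsection{A question}

Does Theorem A hold with $k=d-1$ for all $d\ge2$? By the proof of Lemma \ref{open}, it would suffice to establish Proposition \ref{nil} for this $k$. The question is a topological form of the problem on the complexity of polynomial families raised in \cite{BLL}.

\end{document}
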